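\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\K}{{\bf K}^*}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\title[Purely infinite actions from the free group]{Amenable purely infinite actions induced from the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Elek's theorem that every countable non-amenable group has a free minimal amenable purely infinite action on the non-compact Cantor set. The action is induced, in one step, from an extension of the boundary action of the free group. Apart from textbook facts, the proof uses only Kesten's criterion.
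\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
R{\o}rdam and Sierakowski \cite{RS} showed that every countable exact non-amenable group has a free minimal amenable action on the Cantor set whose crossed product is a Kirchberg algebra. A non-exact group cannot act amenably on a compact space. Kellerhals, Monod and R{\o}rdam \cite{KMR} worked instead with the non-compact Cantor set $\K$, and found a free minimal amenable purely infinite action on it for every countable group with an exact non-supramenable subgroup. Elek \cite{Elek} removed the exactness assumption.

We recall the definitions. The space $\K$ is characterized as a second countable, locally compact, non-compact, totally disconnected Hausdorff space without isolated points. Let a countable group $\Gamma$ act on such a space $X$ by homeomorphisms. A compact-open set $K\subset X$ is {\bf paradoxical} if it has pairwise disjoint compact-open subsets $K_1,\dots,K_{n+m}$ such that
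$$K=\bigcup_{i=1}^n \rho_i\cdot K_i=\bigcup_{i=n+1}^{n+m}\rho_i\cdot K_i$$
for suitable $\rho_i\in\Gamma$. The action is {\bf purely infinite} if every compact-open set is paradoxical. It is {\bf amenable} if there are continuous maps $m_n:X\to\Prob(\Gamma)\subset\ell^1(\Gamma)$ such that, for each $\gamma\in\Gamma$,
$$\|m_n(\gamma\cdot x)-\gamma\, m_n(x)\|_1\to 0$$
uniformly for $x$ in compact sets. Our aim is a simple proof of the following result.

\begin{theorem}[Elek]\label{main}
If $\Gamma$ is a countable non-amenable group, then there is a free, minimal, amenable and purely infinite action of $\Gamma$ on $\K$.
\end{theorem}

\noindent
Together with \cite{KMR}, this shows that the countable groups having such an action are exactly the non-supramenable ones.

The proof in \cite{Elek} embeds a tree in $\Gamma$ by the theorem of Benjamini and Schramm \cite{BS} and codes witnesses of amenability into a subshift. It then makes the compact-open sets paradoxical one at a time, using a matching theorem and passing to a new minimal system at each of infinitely many steps. We also start from a tree, but we do the dynamics on the side of the free group. There one factor map onto the boundary gives both amenability and the paradoxicality of all clopen sets, so no coding, matching or limit of extensions is needed. In Section \ref{trees} we embed the tree by a short direct argument, without using \cite{BS}. In Section \ref{free} we let the free group act on the space of embeddings, multiply by the boundary and by a free action, and take a minimal subset. In Section \ref{induced} we induce this action to $\Gamma$, and in Section \ref{proof} we read off the four properties.

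Each ingredient has a precedent. Proposition \ref{treeexist} is a variant of the theorem of \cite{BS}, where tree-indexed random walks already appear. The induction in its proof is that of the Local Lemma \cite{EL}, arranged as in \cite{Ros}; see \cite{Kun} for a related use of the Local Lemma. The induced space comes from Gromov's topological coupling \cite{Gro}, as developed for coarse embeddings in \cite{Sha,Li}. Berendschot and Vaes \cite{BV} used random labelings to induce actions of the free group in the measurable setting. Passing to an infinite index subgroup of the free group, which for us ensures non-compactness, is a device from \cite[Section 3]{KMR}. Lemma \ref{squeeze} is an easy case of the paradoxical towers argument of Gardella, Geffen, Kranz and Naryshkin \cite{GGKN}. A far more general criterion for pure infiniteness was recently proved by Elek and Tim\'ar \cite{ET}, but we do not need it. Lemma \ref{rays} is the classical averaging along rays, which is also used in \cite{Elek}.

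\section{Trees in non-amenable groups}\label{trees}
From now on $\Gamma$ is a countable non-amenable group, not necessarily finitely generated. The unit of any group is denoted by $e$. Fix an enumeration $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ with $\gamma_1=e$, and put $B_n=\{\gamma_1,\dots,\gamma_n\}$. Let $T$ be the free group on $a,b,t$. We view it as a $6$-regular tree with the metric $d(u,v)=|u^{-1}v|$, where $|\cdot|$ is the word length.

\begin{definition}
Let $S\subset\Gamma$ be finite. A map $f:T\to\Gamma$ with $f(e)=e$ is an {\bf $S$-tree} if for all $u,v\in T$ and $n\geq1$:
\begin{itemize}
\item[(T1)] $d(u,v)=1$ implies $f(u)^{-1}f(v)\in S$;
\item[(T2)] $f(u)^{-1}f(v)\in B_n$ implies $d(u,v)<n$.
\end{itemize}
\end{definition}

\begin{proposition}\label{treeexist}
An $S$-tree exists for some finite set $S\subset\Gamma$.
\end{proposition}
\begin{proof}
Some finite symmetric subset of $\Gamma$ generates a non-amenable subgroup $\Lambda$. Kesten's theorem \cite{Kes} says that convolution by the uniform measure on such a set has norm less than $1$ on $\ell^2(\Lambda)$. A large convolution power $\mu$ of this measure has norm at most $1/100$. Thus $\mu$ is a symmetric probability measure with finite support $S$, and
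$$\mu^{*n}(\gamma)\leq 100^{-n}\qquad(\gamma\in\Gamma,\ n\geq 1).$$

Label the edges of $T$ by independent elements of $S$ with law $\mu$. Let $f(v)$ be the ordered product of the labels along the geodesic from $e$ to $v$. Then $f(e)=e$ and (T1) holds. By a {\it path} we mean an oriented geodesic of length $n\geq1$. Call the path from $u$ to $v$ {\it bad} if $f(u)^{-1}f(v)\in B_n$, where $n=d(u,v)$. The element $f(u)^{-1}f(v)$ is the product of the labels on this path, some of them inverted. So badness depends only on these labels and, as $\mu$ is symmetric, has probability $\mu^{*n}(B_n)\leq n\,100^{-n}$. Any labeling without bad paths satisfies (T2).

For a finite set $E$ of edges, let $p(E)$ be the probability that $E$ contains no bad path. We prove by induction on $|E|$ that
\begin{equation}\label{half}
p(E)\geq \tfrac12\, p(E\setminus\{z\})\qquad\text{for all }z\in E.
\end{equation}
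Put $E'=E\setminus\{z\}$. Suppose that $E$ contains a bad path and $E'$ does not. Then for some path $P\subset E$ through $z$, the path $P$ is bad and $E\setminus P$ contains no bad path. For a fixed $P$ these two events are independent. If $P$ has length $n$, then $E\setminus P$ arises from $E'$ by deleting $n-1$ edges, so $p(E\setminus P)\leq 2^{n-1}p(E')$ by induction. There are $2n\,5^{n-1}$ paths of length $n$ through $z$ in $T$. Hence
$$p(E')-p(E)\leq \sum_{n\geq1}2n\,5^{n-1}\cdot n\,100^{-n}\cdot 2^{n-1}p(E')=\frac{p(E')}5\sum_{n\geq1}\frac{n^2}{10^{n}}\leq\frac{p(E')}2,$$
which is \eqref{half}. Since $p(\emptyset)=1$, we get $p(E)>0$ for every finite $E$. The space of labelings by $S$ is compact, so some labeling has no bad path at all.
\end{proof}

\section{An action of the free group}\label{free}
Let $F=\langle a,b\rangle\subset T$. The spare generator $t$ will serve only to prove non-compactness. Consider the following three compact, metrizable, totally disconnected $F$-spaces.
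\begin{itemize}
\item The space $\Omega$ of all $S$-trees, for $S$ as in Proposition \ref{treeexist}, with the topology of pointwise convergence. It is non-empty, and it is compact because (T1) leaves finitely many choices for each $f(v)$. The action is
$$(wf)(v)=f(w^{-1})^{-1}f(w^{-1}v).$$
It preserves (T1) and (T2), since left multiplication is an isometry of $T$.
\item The boundary $\partial F$, that is, the space of infinite reduced words in $a^{\pm1},b^{\pm1}$. We write $\xi_i$ for the prefix of length $i$ of $\xi\in\partial F$, and $[v]$ for the clopen set of words with prefix $v$.
\item The profinite completion $\widehat F$ with the translation action. This action is free, as $F$ is residually finite.
\end{itemize}
Let $Y$ be a minimal non-empty closed invariant subset of $\Omega\times\partial F\times\widehat F$. The action of $F$ on $Y$ is free and minimal. We denote the first two coordinates of $y\in Y$ by $f_y$ and $\xi^y$.

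\begin{lemma}\label{squeeze}
For every non-empty clopen set $U\subset Y$ there is a locally constant map $\omega:Y\to F$ such that $y\mapsto\omega(y)y$ is an injection of $Y$ into $U$.
\end{lemma}
\begin{proof}
By minimality and compactness, $Y=\bigcup_{w\in D}w^{-1}U$ for a finite set $D\subset F$, which we order. Each non-trivial element of $F$ fixes just two points of the uncountable set $\partial F$, so some point of $\partial F$ has trivial stabilizer. A long enough prefix $v$ of this point has the property that the sets $w[v]$, $w\in D$, are pairwise disjoint. Appending a letter if necessary, we may assume that $v$ ends in $a$ or $a^{-1}$. Let $V=\{y\in Y\mid \xi^y\in[v]\}$.

First, send $y\in Y$ to $vb\,y$ if $\xi^y\notin[b^{-1}]$, and to $vb^{-1}y$ otherwise. The boundary coordinate of the image lies in $[vb]$ in the first case and in $[vb^{-1}]$ in the second, so this is an injection of $Y$ into $V$. Next, send $y\in V$ to $wy$, where $w$ is the first element of $D$ with $wy\in U$. The sets $wV$, $w\in D$, are pairwise disjoint, so this is an injection of $V$ into $U$. The composition has the required form.
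\end{proof}

\noindent
As $Y$ is infinite, the lemma shows in particular that $Y$ has no isolated points.

For $w\in F$ and $y\in Y$ put $c(w,y)=f_y(w^{-1})^{-1}\in\Gamma$. This is locally constant in $y$, and the definition of the action on $\Omega$ reads
\begin{equation}\label{shift}
f_{wy}(v)=c(w,y)\,f_y(w^{-1}v).
\end{equation}
Taking $v=u^{-1}$ gives the cocycle identity $c(uw,y)=c(u,wy)\,c(w,y)$. Applying (T2) to the vertices $w^{-1}$ and $e$ gives
\begin{equation}\label{proper}
c(w,y)\in B_n\ \Longrightarrow\ |w|<n.
\end{equation}
Define locally constant maps $\nu_n:Y\to\Prob(\Gamma)$ by
$$\nu_n(y)=\frac1n\sum_{i=1}^n\delta_{f_y(\xi^y_i)}.$$

\begin{lemma}\label{rays}
$\|\nu_n(wy)-c(w,y)\,\nu_n(y)\|_1\leq 2|w|/n$ for all $w\in F$ and $y\in Y$.
\end{lemma}
\begin{proof}
Write $\xi=\xi^y$. By \eqref{shift}, the measure $c(w,y)^{-1}\nu_n(wy)$ is the image under $f_y$ of the uniform measure on the vertices $w^{-1}(w\xi)_i$, $1\leq i\leq n$. These are the first $n$ steps of the ray from $w^{-1}$ to $\xi$. The measure $\nu_n(y)$ is obtained in the same way from the ray from $e$ to $\xi$. Each ray joins the other within $|w|$ steps, so the two sets of $n$ vertices have at least $n-|w|$ vertices in common.
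\end{proof}

\section{The induced action}\label{induced}
By the cocycle identity,
$$w(\gamma,y)=(\gamma\, c(w,y)^{-1},\,wy)$$
defines an action of $F$ on $\Gamma\times Y$ by homeomorphisms. Let $X$ be its orbit space with the quotient topology, and let $[\gamma,y]$ denote the orbit of $(\gamma,y)$. Then $\Gamma$ acts on $X$ by homeomorphisms via $\rho\cdot[\gamma,y]=[\rho\gamma,y]$. The dot will always refer to this action.

\begin{lemma}\label{chart}
The space $X$ is Hausdorff, and $y\mapsto[e,y]$ identifies $Y$ with a compact-open subset of $X$ that meets every $\Gamma$-orbit. For $y,y'\in Y$ and $\gamma\in\Gamma$,
\begin{equation}\label{key}
\gamma\cdot y=y'\iff \gamma=c(w,y)\text{ and }y'=wy\text{ for some }w\in F.
\end{equation}
\end{lemma}
\begin{proof}
We have $[\gamma,y]=[\rho,y']$ if and only if $c(w,y)=\rho^{-1}\gamma$ and $y'=wy$ for some $w\in F$. For fixed $\gamma$ and $\rho$, only finitely many $w$ can occur here, by \eqref{proper}. Thus the orbit relation is closed in $(\Gamma\times Y)^2$. Since the quotient map is open, $X$ is Hausdorff. If $\gamma=\rho=e$, then \eqref{proper} with $n=1$ forces $w=e$. So the continuous open map $y\mapsto[e,y]$ is injective. Its image meets every orbit because $[\gamma,y]=\gamma\cdot[e,y]$, and \eqref{key} is the case $\rho=e$ of the first sentence.
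\end{proof}

\noindent
Consequently the sets
$$X_k=(\gamma_k\cdot Y)\setminus\bigcup_{j<k}\gamma_j\cdot Y\qquad(k\geq1)$$
form a partition of $X$ into compact-open sets, each a translate of a clopen subset of $Y$.

\begin{proposition}\label{cantor}
The space $X$ is homeomorphic to $\K$.
\end{proposition}
\begin{proof}
The partition shows that $X$ is second countable, locally compact, totally disconnected and without isolated points. If $X$ were compact, then $X=B_n\cdot Y$ for some $n$. Pick $y\in Y$. The $F$-orbit of $(f_y(t^n)^{-1},y)$ would then meet $B_n\times Y$, that is,
$$f_y(t^n)^{-1}f_y(w^{-1})\in B_n\qquad\text{for some }w\in F.$$
This contradicts (T2), because $d(t^n,w^{-1})=n+|w|$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}
By Proposition \ref{cantor}, it remains to check the four properties for the action of $\Gamma$ on $X$.

\medskip\noindent
{\bf Freeness.} Every orbit meets $Y$, so it suffices to consider $\gamma\cdot y=y$ with $y\in Y$. By \eqref{key}, $\gamma=c(w,y)$ for some $w$ with $wy=y$. Since $F$ acts freely, $w=e$, and so $\gamma=e$.

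\medskip\noindent
{\bf Minimality.} By \eqref{key}, each $\Gamma$-orbit contains an $F$-orbit of $Y$. Its closure therefore contains $Y$, and hence $\Gamma\cdot Y=X$.

\medskip\noindent
{\bf Pure infiniteness.} Let $U\subset Y$ be non-empty and clopen. As $Y$ has no isolated points, $U$ is a disjoint union of two non-empty clopen sets $U_1,U_2$. Lemma \ref{squeeze} and \eqref{key} give injections
$$\varphi_i:U\to U_i,\qquad \varphi_i(y)=\omega_i(y)y=c(\omega_i(y),y)\cdot y\qquad(i=1,2).$$
The function $y\mapsto c(\omega_i(y),y)$ is locally constant. So for each $i$ there is a finite clopen partition of $U$ on whose pieces $\varphi_i$ agrees with elements of $\Gamma$. The images of all these pieces are pairwise disjoint compact-open subsets of $U$, and they show that $U$ is paradoxical. Translates and finite disjoint unions of paradoxical sets are paradoxical. A compact-open set $K\subset X$ is the disjoint union of finitely many sets $K\cap X_k$, so it is paradoxical too.

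\medskip\noindent
{\bf Amenability.} Let $\theta(x)=\gamma_k$ for $x\in X_k$. Then $\theta:X\to\Gamma$ is locally constant and $\bar x:=\theta(x)^{-1}\cdot x$ lies in $Y$. Define locally constant maps
$$m_n:X\to\Prob(\Gamma),\qquad m_n(x)=\theta(x)\,\nu_n(\bar x).$$
Fix $\gamma\in\Gamma$ and a compact set $K\subset X$. The function $\rho(x)=\theta(\gamma\cdot x)^{-1}\gamma\,\theta(x)$ is locally constant, so it maps $K$ into some $B_r$. Let $x\in K$. Since $\rho(x)\cdot\bar x=\overline{\gamma\cdot x}$, by \eqref{key} there is $w\in F$ with $\rho(x)=c(w,\bar x)$ and $\overline{\gamma\cdot x}=w\bar x$. By \eqref{proper}, $|w|<r$. Translating by $\theta(\gamma\cdot x)^{-1}$ and using Lemma \ref{rays}, we obtain
$$\|m_n(\gamma\cdot x)-\gamma\,m_n(x)\|_1=\|\nu_n(w\bar x)-c(w,\bar x)\,\nu_n(\bar x)\|_1\leq\frac{2r}n.$$
This tends to zero uniformly on $K$, and Theorem \ref{main} is proved. \qed

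\section{A remark about the transformation groupoid}
The proof also describes the action up to Morita equivalence. By \eqref{key}, the map $(w,y)\mapsto(c(w,y),y)$ sends the groupoid $F\ltimes Y$ onto the restriction of $\Gamma\ltimes X$ to $Y$. It is a homomorphism by the cocycle identity, it is injective because $F$ acts freely, and it is a local homeomorphism because $c$ is locally constant. Since $Y$ is open and meets every orbit, our action is Morita equivalent to a free minimal action of the free group of rank two on the Cantor set. This holds even if $\Gamma$ is non-exact or a torsion group.

\end{document}
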